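\documentclass[aps,eqsecnum,amsmath,amssymb]{revtex4}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Exact range of purely damped evolution for scalar field\\
in Ho\v{r}ava-Lifshitz black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a massless scalar field on the spherical Ho\v{r}ava-Lifshitz
black holes with detailed balance and coupling $1/3\le\lambda\le1/2$.
The absence of oscillating quasinormal modes had been proved only at
the solvable point $\lambda=1/2$. We prove that it holds for every
horizon radius and every angular number if and only if
$1/3\le\lambda\le9/25$ or $\lambda=1/2$. For the remaining couplings it
holds whenever $|\Lambda_W|r_H^2\ge1/3$, and the constant $1/3$ is
optimal. In these cases the greybody factor is a product over real
damping rates at any frequency. The method also proves that Lifshitz
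black branes with $z\ge d-1$ are overdamped at zero momentum, as had
been found numerically, and that they are overdamped at every momentum
when $z\ge d+1$.
\end{abstract}

\maketitle

\section{Introduction}

General relativity is not perturbatively renormalizable, and Ho\v{r}ava
\cite{horava} proposed to cure this by letting space and time scale
differently at short distances. With detailed balance, the static
spherical black holes of his theory form a family labelled by a
coupling $\lambda\ge1/3$ \cite{LMP}. They respond to a test field in an
unusual way. Ding, Chen and Jing \cite{DCJ1} computed scalar
quasinormal frequencies for $\lambda=1/3$, $1/2$ and $3$, and all those
they found were purely imaginary. In Ref.~\cite{DCJ2} they solved the
case $\lambda=1/2$ by hypergeometric functions, obtained a greybody
factor, and showed that no mode oscillates at that coupling.

Purely damped spectra have since been found for several other solvable
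Lifshitz black holes \cite{Giacomini,Myung,Abdalla}. For Lifshitz
branes with dynamical exponent $z$ and boundary dimension $d$, Sybesma
and Vandoren \cite{SV} solved the case $z=d-1$ at zero momentum and
found numerically that the modes remain purely damped for $z>d-1$. The
same behavior appears in nonlinear evolutions \cite{Gursoy}. Nonzero
momentum was studied in Ref.~\cite{Keranen}, and the solvable case was
recently extended to anisotropic branes \cite{Amano}. Exact connection
formulas and quantization conditions are now available for many
backgrounds \cite{Fioravanti,Zhao,Jia}. As far as we know, however, the
absence of oscillation in the whole spectrum has been proved for these
spacetimes only when the frequencies are known in closed form.

Our aim is to decide the question without solving the radial equation.
In units $\Lambda_W=-1$ we obtain the following results.

{\it i)} For $1/3\le\lambda\le9/25$ all quasinormal frequencies are
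purely imaginary and simple, for every horizon radius $r_H$ and every
angular number $l$. The same holds for $9/25<\lambda<1/2$ if
$r_H^2\ge1/3$.

{\it ii)} Both constants are sharp. For each $9/25<\lambda<1/2$, small
black holes have oscillating modes at all large $l$. Oscillating modes
also occur with $r_H^2$ arbitrarily close to $1/3$, and with $\lambda$
arbitrarily close to $1/2$ on either side.

{\it iii)} The Lifshitz branes are purely damped at zero momentum for
$z\ge d-1$, and at all momenta for $z\ge d+1$.

We continue the radial equation through the horizon towards the
singularity, as is usual in the study of high overtones \cite{Motl,FL}.
This gives an exact quantization condition whose two sides have
different moduli at any oscillating frequency. The idea of comparing
moduli is taken from the proof by Dorey, Dunning and Tateo that certain
${\cal PT}$-symmetric oscillators have real spectra \cite{DDT}, and
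goes back to the Hermite-Biehler theorem \cite{Levin}.

Section II recalls the black holes. Section III sets up the spectral
problem and the greybody factor. Results {\it i)}, {\it ii)} and
{\it iii)} are proved in Secs.~IV, V and VI, and Sec.~VII contains a
summary.

\section{The Ho\v{r}ava-Lifshitz black holes with detailed balance}

The solutions of Ref.~\cite{LMP} on the branch used in
Refs.~\cite{DCJ1,DCJ2} can be written as
\begin{equation}
ds^2=-r^{2+4b}f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_2^2,\qquad
f=1+r^2-mr^{-b},\qquad
b=\frac{2-2\sqrt{6\lambda-2}}{2+\sqrt{6\lambda-2}} .
\end{equation}
The parameter $b$ decreases with $\lambda$, and $\lambda=1/3$, $9/25$,
$1/2$ correspond to $b=1$, $1/2$, $0$. For $b>0$ there is a single
horizon, with $m=r_H^b(1+r_H^2)$. We put
\begin{equation}
F=r^{1+2b}f,\qquad U=r^{4b}f,\qquad z=2+2b,\qquad
\kappa=2\pi T_H=\tfrac12F'(r_H).
\end{equation}
The tortoise coordinate $x=-\int_r^\infty dr/F$ is negative outside the
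horizon and differs from $(2\kappa)^{-1}\ln(r-r_H)$ by a function
analytic at $r_H$. If we reach the interior by passing above ($+$) or
below ($-$) the point $r_H$ in the complex plane, then
\begin{equation}\label{xy}
x=y\pm\frac{i\pi}{2\kappa},\qquad y\ \text{real}.
\end{equation}
For $b>0$ we have
\begin{equation}\label{xasy}
x=-\frac{r^{-z}}{z}\big[1+O(r^{-2})\big]\quad(r\to\infty),\qquad
x=\frac{r^{-b}}{mb}+O(\ln r)\quad(r\to0),
\end{equation}
so $y$ runs from $-\infty$ at the horizon to $+\infty$ at the
singularity.

\section{Greybody factor of the scalar field for general coupling}

Let $\Phi=e^{-st}\phi(r)Y_{lm}$, with $s=i\omega$ and $L=l(l+1)$. A
mode is purely damped when $s$ is real and positive. The massless
Klein-Gordon equation is
\begin{equation}\label{radial}
(p\phi')'=(s^2w+q)\phi,\qquad p=r^2F,\quad w=r^2/F,\quad q=LUw .
\end{equation}
For $\psi=r\phi$ it takes the form
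\begin{equation}\label{schr}
\partial_x^2\psi=(s^2+V)\psi,\qquad V=FF'/r+LU .
\end{equation}
The Wronskian $W[\phi_1,\phi_2]=p(\phi_1\phi_2'-\phi_1'\phi_2)
=\psi_1\partial_x\psi_2-\psi_2\partial_x\psi_1$ is constant. This
section involves only the exterior and a neighborhood of the horizon,
so it also applies when $b$ is zero or slightly negative.

\subsection{The boundary conditions}

Put $P(r)=\int_r^\infty dr/p$. The solution which vanishes at infinity
is defined by
\begin{equation}\label{volt}
u(r)=P(r)+\int_r^\infty[P(r)-P(r')]\,(s^2w+q)(r')\,u(r')\,dr' .
\end{equation}
For large $|r|$ with $|\arg r|\le\pi/2$, iteration along rays gives
$|u/P-1|\le\exp(C|s|^2|r|^{-2z}+C|r|^{-2})-1$. Thus $u$ is entire in
$s^2$ and $pu'\to-1$. By reduction of order, any solution has the limit
\begin{equation}\label{limit}
\phi(\infty)=-W[\phi,u].
\end{equation}
For large $|s|$ the bound controls $u$ up to $|x|=1/|s|$. Beyond that
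point, Gronwall's inequality bounds the growth of
$(s\psi,\partial_x\psi)$ by $\exp\int(|s|+|V|/|s|)|dx|$, and
$V=O(x^{-2})$. Hence at any fixed regular point
\begin{equation}\label{growth}
|u|+|u'|\le Ce^{C|s|}.
\end{equation}

We call $s$ quasinormal if $e^{-st}u$ is regular on the future horizon
\cite{HH}, that is, if $e^{sx}u$ is analytic at $r_H$. The set of such
$s$ is invariant under complex conjugation, and it lies in $\re s>0$.
Indeed, if $\re s<0$ or $s=0$, integration by parts gives
$\int_{r_H}^\infty[p|u'|^2+(s^2w+q)|u|^2]dr=0$, which requires $s^2<0$.
If $s\ne0$ is imaginary, $u$ is real and cannot behave as $e^{-sx}$.

\subsection{The characteristic function}

Let $u_\pm$ be the continuations of $u$ to the interior above and below
$r_H$. At a quasinormal value, $u$ is $(r-r_H)^{-s/2\kappa}$ times an
analytic function, so
\begin{equation}\label{mono}
u_+=e^{-i\pi s/\kappa}u_- .
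\end{equation}
Define the entire function
\begin{equation}
\Delta(s^2)=-iW[u_+,u_-].
\end{equation}
It vanishes exactly when $u$ is an eigenvector of the monodromy around
$r_H$. By Frobenius theory this means that $u$ is
$(r-r_H)^{\mp s/2\kappa}$ times an analytic function, that is, $s$ or
$-s$ is quasinormal. So the zeros of $\Delta$ are the squares of the
quasinormal values $s_n$, which we count with the multiplicity of these
zeros. By Eq.~(\ref{growth}) the order of $\Delta$ is at most $1/2$,
and Hadamard's theorem gives
\begin{equation}\label{hadamard}
\Delta(s^2)=\Delta(0)\prod_n(1-s^2/s_n^2).
\end{equation}

At a real frequency, $s=-i\Omega$ with $\Omega>0$, we have
$ru\simeq Ae^{i\Omega x}+\bar Ae^{-i\Omega x}$ near the horizon, with
$A\ne0$. Let $\hat\psi$ be the interior solution of Eq.~(\ref{schr})
which behaves as $e^{i\Omega y}$ there. Equation (\ref{xy}) gives
\begin{equation}\label{upm}
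ru_\pm=Ae^{\mp\pi\Omega/2\kappa}\hat\psi
+\bar Ae^{\pm\pi\Omega/2\kappa}\hat\psi^*,
\end{equation}
and therefore
\begin{equation}\label{DA}
\Delta(-\Omega^2)=4\Omega|A|^2\sinh(\pi\Omega/\kappa).
\end{equation}

\subsection{The greybody factor}

The potential diverges at infinity, so splitting the field there into
incoming and outgoing waves, as in Ref.~\cite{DCJ2}, needs a
convention. We use instead the flux absorbed by the horizon for unit
boundary amplitude, divided by the frequency, and call it $\sigma$. If
$r\phi\simeq ce^{-i\omega x}$ at the horizon and $\phi(\infty)=1$, then
$\sigma=4\pi|c|^2$, and Eq.~(\ref{limit}) gives $|c|=1/|2\omega A|$.
From Eqs.~(\ref{hadamard}) and (\ref{DA}),
\begin{equation}\label{grey}
\sigma(\omega)=\sigma(0)\,\frac{\sinh(\omega/2T_H)}{\omega/2T_H}
\prod_n\Big(1+\frac{\omega^2}{s_n^2}\Big)^{-1}
\end{equation}
at every real frequency, with $\sigma(0)=4\pi r_H^2$ for $l=0$. This is
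the thermal product formula of Dodelson, Iossa, Karlsson and Zhiboedov
\cite{DIKZ} for the present background. Our task is to locate the
$s_n$.

\section{Dynamic evolution without oscillation}

In this section $0<b\le1$. Let $\theta=\min(\pi/2,\pi/4b)$. In the
sector $0<\arg r\le\theta$ we have $\im r^2\ge0$ and $\im r^{-b}<0$.
Hence $\im f>0$, and the radial equation has no singular point there.
We assume that
\begin{equation}\label{C}
\im U\le0\quad\text{on the ray }r=te^{i\theta},\ t>0 .
\end{equation}
For $b\ge1/2$ this always holds, because $U=-t^{4b}f$ on the ray. For
$b<1/2$ the ray is the imaginary axis, where
$t^{-4b}\,\im U=(1-t^2)\sin2\pi b-mt^{-b}\sin(3\pi b/2)$. Maximizing
$t^b(1-t^2)$, we see that (\ref{C}) is then equivalent to
\begin{equation}\label{mstar}
m\ge m_*(b)=\frac{\sin2\pi b}{\sin(3\pi b/2)}\;\frac{2}{2+b}
\Big(\frac{b}{2+b}\Big)^{b/2}.
\end{equation}
The ratio of sines is at most $4/3$, so $m_*\le\frac43\,3^{-b/2}$. The
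right side is the value of $m$ at $r_H^2=1/3$. Thus (\ref{C}) holds
whenever $r_H^2\ge1/3$.

We shall connect Eq.~(\ref{radial}) to a free equation. For
$0\le\tau\le1$ put
\begin{equation}
p=r^{2\tau}F,\qquad w=r^{2\tau}/F,\qquad q=\tau LUw,\qquad
\psi=r^\tau\phi .
\end{equation}
The potential becomes $V=\tau FF'/r+\tau(\tau-1)F^2/r^2+\tau LU$. The
physical case is $\tau=1$, and $V=0$ at $\tau=0$. Sections III\,A and
III\,B hold with $ru$ replaced by $r^\tau u$. Put $\alpha=\tau/z$ and
$\beta=\tau/b\ge\alpha$. By Eq.~(\ref{xasy}), uniformly in $\tau$,
\begin{equation}\label{Vasy}
V=\frac{\alpha(\alpha+1)}{x^2}+O(|x|^{-2+2/z})\quad(r\to\infty),\qquad
V=\frac{\beta(\beta+1)}{x^2}+O\Big(\frac{\ln|x|}{|x|^3}\Big)
\quad(r\to0).
\end{equation}

\subsection{The solution at the singularity}

We use a standard comparison with Bessel functions \cite{Olver}.
Consider a path going to $x=\infty$ along which $|x|$ and $\re(sx)$ do
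not decrease, with $\re(sx)\ge0$. Write $V=\ell(\ell+1)/x^2+V_1$, where
$0\le\ell\le1/b$, and set
\[
h(\xi)=\sqrt{2\xi/\pi}\,K_{\ell+1/2}(\xi),\qquad
a(x)=\frac{|x|}{1+|sx|},\qquad
\delta(x)=\int_x^\infty a\,|V_1|\,|dx'| .
\]
If $\delta$ is finite, there is a solution with
\begin{equation}\label{bessel}
|\psi(x)-s^\ell h(sx)|\le Ca(x)^{-\ell}e^{-\re(sx)}
\big(e^{C\delta(x)}-1\big),
\end{equation}
where $C$ depends only on $b$. To see this, put $\nu=\ell+1/2$ and
iterate
\[
\psi(x)=s^\ell h(sx)+\int_x^\infty\sqrt{xx'}\,
\big[I_\nu(sx')K_\nu(sx)-I_\nu(sx)K_\nu(sx')\big]V_1(x')\psi(x')\,dx' .
\]
For $\re(sx)\ge0$ one has
$|s^\nu\sqrt xK_\nu(sx)|\le Ca^{-\ell}e^{-\re(sx)}$ and
$|s^{-\nu}\sqrt xI_\nu(sx)|\le Ca^{\ell+1}e^{\re(sx)}$. The kernel
acting on $a^\ell e^{\re(sx)}\psi$ is therefore bounded by a constant
times $a(x')|V_1(x')|$, which gives (\ref{bessel}).

Apply this on the interior axis, with $y$ in place of $x$ and
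$\ell=\beta$. By Eq.~(\ref{Vasy}), $\int^\infty y|V_1|dy$ is finite, so
the iteration converges uniformly down to $s=0$. We obtain a nonzero
solution $\phi=\chi$ with
\begin{equation}\label{chi}
r^\tau\chi\simeq s^\beta e^{-sy}\qquad(y\to+\infty,\ s\ne0).
\end{equation}
It is holomorphic for $\re s>0$, jointly continuous in $(s,\tau)$ for
$\re s\ge0$, and real for $s\ge0$. Define
\begin{equation}
E_\pm(s)=W[\chi,u_\pm].
\end{equation}
Equations (\ref{growth}) and (\ref{bessel}) give
$|E_\pm|\le Ce^{C|s|}$. By Eq.~(\ref{mono}), every quasinormal value
satisfies
\begin{equation}\label{quant}
E_+(s)=e^{-i\pi s/\kappa}E_-(s).
\end{equation}

\subsection{The zeros of $E_+$}

We show that $E_+$ has no zero in the closed quadrant
$Q=\{\re s\ge0,\ \im s\le0\}$. We first treat its two edges and the
region of large $|s|$, for all $\tau$.

{\it i) The edge $s\ge0$:}

Continue $\chi$ through the sector to the ray $r=te^{i\theta}$, and put
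$j(t)=\im\big[e^{-2i(\tau+b)\theta}p\chi'\bar\chi\big]$. In the
derivative of the bracket the term containing $L$ is real, so
\begin{equation}\label{j}
\frac{dj}{dt}=t^{2\tau+2b+1}|\chi'|^2\,\im f
+s^2t^{2\tau+2b-1}|\chi|^2\,\im\frac1U\ \ge0
\end{equation}
by (\ref{C}).

We claim that $j\to0$ as $t\to0$. By Eq.~(\ref{xasy}), $r$ is a
holomorphic function of $x$ for large $|x|$ with $|\arg x|<\pi/3$. The
ray ends inside this region, with $\arg x\to-b\theta\ge-\pi/4$. Apply
(\ref{bessel}) with $\ell=\beta$ on horizontal half-lines. This gives a
solution holomorphic in the region, which is proportional to $\chi$
because the two have the same decay on the interior axis. Since
$r^{-\tau}=O(|x|^\beta)$, the estimate shows that $\chi$ is bounded in
the region. Cauchy's inequality gives $\partial_x\chi=O(1/|x|)$ on the
ray, and so $p\chi'\bar\chi=r^{2\tau}\bar\chi\,\partial_x\chi\to0$.

If $E_+(s)=0$, then $\chi$ is a multiple of $u$, and $j\to0$ as
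$t\to\infty$ as well. As $\im f>0$, Eq.~(\ref{j}) forces $\chi'=0$,
which contradicts $pu'\to-1$. Moreover $\chi$ is real and $u_-=\bar u_+$
on the interior axis. Hence
\begin{equation}\label{edge1}
|E_-(s)|=|E_+(s)|>0\qquad(s\ge0).
\end{equation}

{\it ii) The edge $s=-i\Omega$, $\Omega>0$:}

Write $r^\tau\chi=B_1\hat\psi+B_2\hat\psi^*$. Conservation of the
current in the interior and Eq.~(\ref{chi}) give
$|B_1|^2-|B_2|^2=\Omega^{2\beta}$. By Eq.~(\ref{upm}),
\[
E_\pm=-2i\Omega\big(B_1\bar Ae^{\pm\pi\Omega/2\kappa}
-B_2Ae^{\mp\pi\Omega/2\kappa}\big).
\]
The cross terms in $|E_+|^2$ and $|E_-|^2$ are equal, so
\begin{equation}\label{edge2}
|E_+|^2-|E_-|^2=8\Omega^{2+2\beta}|A|^2\sinh(\pi\Omega/\kappa)>0 .
\end{equation}

{\it iii) Large $|s|$:}

On the ray let $\eta=\arg f\in(0,\pi)$. Since $4b\theta\le\pi$,
condition (\ref{C}) says that $\eta+4b\theta\in[\pi,2\pi)$. The mean of
these two angles, $\eta+2b\theta$, lies in $(\pi/2,3\pi/2)$. Hence
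$dx/dt=t^{-1-2b}e^{-2ib\theta}/f$ has negative real part. As $x\to0$
for $t\to\infty$, we have $\re x>0$ on the ray.

Now follow the curve $x=iY$ as $Y$ increases from zero. It solves
$dr/dY=iF$ and leaves $r=\infty$ inside the sector, in the direction
$\arg r=\pi/2z<\theta$. It cannot meet the ray, where $\re x>0$, or the
exterior axis, where $x<0$. It cannot approach $r_H$, $0$ or $\infty$,
where $\re x\to-\infty$, $\re x\to+\infty$ and $x\to0$ respectively. On
the rest of the closed sector $x$ is bounded. The curve must therefore
reach the interior axis, and it does so at $x=i\pi/2\kappa$. Continuing
along that axis, we get a path from $r=\infty$ to $r=0$ above the
horizon, whose image in the $x$ plane is
\[
0\ \longrightarrow\ i\pi/2\kappa\ \longrightarrow\
+\infty+i\pi/2\kappa .
\]

This path is admissible in (\ref{bessel}) for every $s\in Q$. Take
$\ell=\alpha$. By Eq.~(\ref{Vasy}) and dominated convergence,
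$\delta(0)\to0$ as $|s|\to\infty$, uniformly in $\tau$. The resulting
solution $\psi$ behaves as $s^\alpha e^{-sx}$ at infinity, so
$r^\tau\chi=s^{\beta-\alpha}e^{i\pi s/2\kappa}\psi$. Letting $x\to0$ in
(\ref{bessel}) and using Eq.~(\ref{limit}), we find
\begin{equation}\label{large}
|E_+(s)|=\frac{(2z)^\alpha\,\Gamma(\alpha+\frac12)}{\sqrt\pi}\,
|s|^{\beta-\alpha}e^{\pi|\im s|/2\kappa}\,[1+o(1)],
\end{equation}
uniformly in $\tau$ and in the direction of $s\in Q$.

By Eqs.~(\ref{edge1}), (\ref{edge2}) and (\ref{large}), $E_+$ does not
vanish on the boundary of any sufficiently large quarter disc, for any
$\tau$. By the argument principle the number of zeros inside is
independent of $\tau$. At $\tau=0$ we have $\chi=e^{-sy}$ and
$E_+=-e^{i\pi s/2\kappa}$, which has no zeros. So $E_+$ has no zero in
$Q$ at $\tau=1$ either.

\subsection{The quasinormal frequencies}

Set $\tau=1$. The ratio $E_-/E_+$ is continuous in $Q$ and holomorphic
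inside. Its modulus is at most $1$ on both edges, and at most
$Ce^{C|s|}$ throughout by Eq.~(\ref{large}). In a quadrant the
Phragm\'en-Lindel\"of theorem applies to any growth of order less than
two \cite{Levin}, so $|E_-/E_+|\le1$ in $Q$. Thus
\begin{equation}\label{Theta}
\Theta(s)=e^{-i\pi s/\kappa}\frac{E_-(s)}{E_+(s)}
\quad\text{satisfies}\quad|\Theta(s)|\le e^{-\pi|\im s|/\kappa}
\quad\text{in }Q.
\end{equation}
The quantization condition (\ref{quant}) reads $\Theta=1$, which is
impossible for $\im s<0$. By conjugation, every quasinormal $s$ is
real.

These values are simple. For $\re s>0$ let
$\phi_0=(r_H-r)^{s/2\kappa}(1+\cdots)$ be the interior Frobenius
solution. The other Frobenius component cancels in
$u_+-e^{-i\pi s/\kappa}u_-$, so this difference equals $k(s)\phi_0$
with $k$ holomorphic. At integer $s/\kappa$ this holds by continuity.
Then
\[
i\Delta=k\,W[\phi_0,u_-],\qquad E_+(1-\Theta)=k\,W[\chi,\phi_0].
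\]
Here $W[\phi_0,u_-]\ne0$, since $-s$ is not quasinormal. A multiple
zero of $\Delta$ would thus be a real point with $\Theta=1$ and
$\Theta'=0$. But then $|\Theta|>1$ at some nearby points of $Q$,
contrary to (\ref{Theta}).

There are infinitely many modes. Indeed, (\ref{bessel}) applied to the
exterior, with $-x$ in place of $x$, shows that
$\Omega^{1+\alpha}|A|$ has a positive limit as $\Omega\to\infty$. By
Eq.~(\ref{DA}), $\Delta$ is not a polynomial. We have proved the
following result.

{\it Let $1/3\le\lambda\le9/25$ with $r_H$ arbitrary, or let
$9/25<\lambda<1/2$ with $m\ge m_*(b)$, which includes all
$r_H^2\ge1/3$. Then for every $l$ the quasinormal frequencies are
$\omega_n=-is_n$ with $0<s_0<s_1<\cdots$, and each of them is simple.}

In particular, every factor in the product (\ref{grey}) is positive and
decreasing, so $\omega\sigma(\omega)/\sinh(\omega/2T_H)$ decreases
strictly for $\omega>0$.

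\section{Dynamic evolution with oscillation}

\subsection{Large angular numbers}

At large $l$ the spectrum is governed by complex null geodesics
\cite{FL}, and critical points of $U$ are complex photon spheres. We
derive a rigorous criterion of this kind which needs the WKB method
only on the real axis. Let $b>0$. Outside the horizon $V-LU$ is
positive, and $U$ increases from $0$ to $\infty$ with
$U\simeq r^{2z-2}$. Put $\Omega^2=L\mu$ and
\begin{equation}
I(\mu)=\int_{U>\mu}\sqrt{U-\mu}\;dx ,
\end{equation}
which converges because $\sqrt U=O(|x|^{-1+1/z})$. For $0<\mu_1<\mu_2$
the barrier penetration formula is
\begin{equation}\label{gamow}
\lim_{L\to\infty}L^{-1/2}\ln\frac{|A(\mu_1)|}{|A(\mu_2)|}
=I(\mu_1)-I(\mu_2).
\end{equation}

To justify it with the singular endpoint $x=0$, let $\psi_i=ru$ at
$\mu=\mu_i$ and $g_i=-\partial_x\ln\psi_i$. Then
$dg_i/d|x|=V-L\mu_i-g_i^2$, with $g_i=+\infty$ at $x=0$. Comparison
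with constant potentials shows that $g_i/\sqrt L\to\sqrt{U-\mu_i}$
locally uniformly under the barrier, and that $g_i\ge\sqrt L$ where
$U\ge\mu_2+1$. In the latter region
\[
0\le g_1-g_2=\frac{L(\mu_2-\mu_1)}{\psi_1\psi_2}
\int_x^0\psi_1\psi_2\,dx'\le\tfrac12\sqrt L\,(\mu_2-\mu_1).
\]
Since $\psi_1/\psi_2\to1$ at $x=0$, an interval of length $\epsilon$ at
this endpoint contributes $O(\epsilon\sqrt L)$ to the logarithm. So
does an interval of length $\epsilon$ around a turning point, by
Gronwall's inequality for $(\sqrt L\psi,\partial_x\psi)$. Beyond it,
$(\partial_x\psi)^2+(L\mu-V)\psi^2$ changes by a bounded factor,
because $\int|\partial_xV|(L\mu-V)^{-1}dx$ is bounded. This quantity
tends to $4L\mu|A|^2$ at the horizon. Taking $L\to\infty$ and then
$\epsilon\to0$ proves (\ref{gamow}).

Suppose that all $s_n$ are real along a sequence $L\to\infty$. By
Eq.~(\ref{hadamard}),
\begin{equation}
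G_L(\mu)=L^{-1/2}\partial_\mu\ln\Delta(-L\mu)
=L^{-1/2}\sum_n\frac1{\mu+s_n^2/L}
\end{equation}
is holomorphic in the cut plane
$\Pi=\mathbb C\setminus(-\infty,0]$. On each compact subset of $\Pi$ we
have $|G_L|\le CG_L(2)\le C\int_1^2G_L\,d\mu$, which is bounded by
Eqs.~(\ref{DA}) and (\ref{gamow}). By Montel's theorem a subsequence
converges in $\Pi$. For $\mu>0$ its limit is the derivative of
$\pi\sqrt\mu/\kappa+2I(\mu)$. Hence $I'$ extends holomorphically to
$\Pi$.

Let $X(\mu)$ be the value of $x$ at which $U=\mu$. Abel's inversion
formula gives
\begin{equation}
I'(\mu)=-\frac12\int_0^\infty X'(\mu+t)\frac{dt}{\sqrt t},\qquad
X(\mu)=\frac2\pi\int_0^\infty I'(\mu+t)\frac{dt}{\sqrt t}.
\end{equation}
For large $\re\mu$, $X$ is holomorphic and $X'=O(|\mu|^{-3/2})$, as one
sees by inverting $U\simeq r^{2z-2}$. The first formula gives
$I'=O(1/|\mu|)$ there, and the second then extends $X$ to all of $\Pi$.
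The identity $x(r)=X(U(r))$ continues along any path from the exterior
axis which avoids $r=0$ and on which $U\in\Pi$. Its derivative,
$1/F=X'(U)\,U'$, shows that $U'\ne0$ on such a path. We conclude:

{\it If a zero of $U'$ can be joined to the exterior axis by a path on
which $r\ne0$ and $U\notin(-\infty,0]$, then there are oscillating
modes for all sufficiently large $L$.}

Let $0<b<1/2$ and first put $m=0$, so that $U=r^{4b}(1+r^2)$. Then $U'$
vanishes at $r=it_c$, where $t_c^2=2b/(1+2b)<1$. On the arc
$r=t_ce^{i\varphi}$, $0\le\varphi\le\pi/2$,
\[
\frac{d\arg U}{d\varphi}=4b+2\,\re\frac{r^2}{1+r^2}
\ge4b-\frac{2t_c^2}{1-t_c^2}=0 .
\]
So $\arg U$ rises from $0$ to $2\pi b<\pi$, and $U$ maps the arc into
$\Pi$. For small $m>0$ the arc starts outside the horizon, its image is
still in $\Pi$, and by Hurwitz's theorem the zero of $U'$ moves only
slightly. The criterion applies, and gives the following result.

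{\it For every $9/25<\lambda<1/2$, each sufficiently small black hole
has oscillating modes for all sufficiently large $l$.}

\subsection{The neighborhood of $\lambda=1/2$}

Put $\rho=r/r_H$, $\varepsilon=r_H^{-2}$, $S=s/r_H^z$ and
$\Lambda=\varepsilon L$. The radial equation becomes
$(p\phi')'=(S^2w+q)\phi$ in the variable $\rho$, with
\begin{equation}\label{scaled}
p=\rho^{3+2b}\tilde f,\qquad w=\rho^{1-2b}/\tilde f,\qquad
q=\Lambda\rho^{1+2b},\qquad
\tilde f=\rho^2+\varepsilon-(1+\varepsilon)\rho^{-b}.
\end{equation}
The iteration of Eq.~(\ref{volt}) converges uniformly for complex $b$
near zero, so $\Delta$ is holomorphic in $(S,b)$. For convenience we
multiply $u$ by $4$.

At $b=0$ the equation is hypergeometric \cite{DCJ2}. With $v=\rho^{-2}$
and $K=\sqrt{1-\Lambda+S^2}$,
\begin{equation}\label{hyp}
u=v^2(1-v)^{-S/2}\,{}_2F_1\Big(\frac{3-S+K}2,\frac{3-S-K}2;3;v\Big),
\qquad
\Delta=16\pi\prod_{\pm,\pm}\Gamma\Big(\frac{3\pm S\pm K}2\Big)^{-1}.
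\end{equation}
The second formula follows from Gauss's connection formula and
Eq.~(\ref{DA}). Its zeros are the modes of Ref.~\cite{DCJ2},
\begin{equation}\label{Sn}
S_n=\nu+\frac{\Lambda-1}{4\nu},\qquad\nu=n+\frac32,\qquad n=0,1,\dots
\end{equation}
Choose $l\ge1$, $n\ge0$ and
\begin{equation}\label{cross}
r_H^2=\frac{l(l+1)}{(2n+4)^2}.
\end{equation}
Then $S_n$ and $S_{n+1}$ both equal $S_*=2n+4$, and $K=1$ there. Two
gamma functions in (\ref{hyp}) have poles, at $-n$ and $-n-1$, and
their arguments have derivatives $(S_*-1)/2$ and $-(S_*+1)/2$. Hence
\begin{equation}\label{double}
\Delta|_{b=0}=c_n(S-S_*)^2+\cdots,\qquad
c_n=\frac{4\pi\,n!\,(n+1)!\,(S_*^2-1)}{(n+2)!\,(n+3)!}>0 .
\end{equation}
At this point the series in (\ref{hyp}) terminates. So $u$ is a real,
even, rational function of $\rho$, finite at $\rho=0$, and $u_+=u_-$.

We now compute $\partial_b\Delta$ there. Let a dot denote the
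derivative with respect to any parameter, and put
$J=u\,(pu')\dot{}-pu'\dot u$. The radial equation gives
\begin{equation}\label{J}
J'=\dot p\,u'^2+(S^2w+q)\dot{}\;u^2 .
\end{equation}
For the parameter $b$ the right side is $g\ln\rho$, where
\begin{equation}
g=2(puu')'-4S_*^2wu^2+(1+\varepsilon)g_0,\qquad
g_0=\rho^3u'^2-\frac{S_*^2\rho\,u^2}{(\rho^2-1)^2}.
\end{equation}
Differentiating $i\Delta=W[u_+,u_-]$ gives $i\dot\Delta=J_--J_+$, where
$J_\pm$ are the two continuations of $J$. The function $g$ is odd and
rational, has poles only at $\rho=\pm1$, and is $O(\rho^{-5})$ at
infinity. Opening the contour around $\rho=1$ onto the imaginary axis,
we get
\begin{equation}
\partial_b\Delta=-2\pi\,\mathop{\rm Res}_{\rho=1}(g\ln\rho)
=\pi\int_0^{i\infty}g\,d\rho .
\end{equation}

The first term of $g$ integrates to zero. The second involves
\[
N=\int_0^{i\infty}wu^2d\rho
=\int_0^\infty\frac{t\,u(it)^2}{1+t^2}\,dt>0 .
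\]
For the third, keep $b=0$ and replace $\tilde f$ by $\rho^2-c$. By
scaling, the terminating solution persists with
$S(c)=c\nu+(\Lambda-c)/4\nu$. Use Eq.~(\ref{J}) for this family at
$c=1$. It reads $J'=-g_0+2S_*\dot Swu^2$, and $J$ vanishes at $0$ and
at $i\infty$. Since $\dot S=\nu-1/4\nu=S_*(n+1)/(2n+3)$, the integral
of $g_0$ is $2S_*^2N(n+1)/(2n+3)$. Altogether,
\begin{equation}
\partial_b\Delta=-\frac{2\pi S_*^2N}{2n+3}
\big[3n+5-(n+1)\varepsilon\big].
\end{equation}
By Eq.~(\ref{double}) and the Weierstrass preparation theorem, the
double zero splits according to
\begin{equation}\label{split}
(S-S_*)^2=\frac{2\pi S_*^2N}{(2n+3)c_n}
\Big[3n+5-\frac{n+1}{r_H^2}\Big]\,b+O(|b|^{3/2}).
\end{equation}
The two modes oscillate when the leading term is negative. This gives
the following result.

{\it At the radius (\ref{cross}) there are oscillating modes for all
$\lambda$ slightly below $1/2$ if $r_H^2<(n+1)/(3n+5)$, and for all
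$\lambda$ slightly above $1/2$ if $r_H^2>(n+1)/(3n+5)$.}

The radii (\ref{cross}) with large $n$ are dense, and
$(n+1)/(3n+5)\to1/3$. So the constant $1/3$ of Sec.~IV cannot be
replaced by a smaller one. The simplest example is $n=0$, $l=1$,
$r_H^2=1/8$, where $u=(\rho^2-1)^{-2}$, $N=1/8$ and $c_0=5\pi$. The two
lowest modes become
\begin{equation}
\omega/r_H^z=\pm2\sqrt{b/5}-4i+O(b),\qquad b\to0^+ .
\end{equation}

\section{Dynamic evolution in Lifshitz black branes}

The branes of Ref.~\cite{SV}, with $r_H=1$, $d\ge2$ and $D=d+z-1$, are
\begin{equation}
ds^2=-r^{2z}(1-r^{-D})dt^2+\frac{dr^2}{r^2(1-r^{-D})}
+r^2d\vec x_{d-1}^{\,2}.
\end{equation}
Consider a scalar with momentum $k$ and with mass above the
Breitenlohner-Freedman bound, $M^2>-D^2/4$. In the variable $v=r^{-D}$
it obeys
\begin{equation}\label{brane}
D^2v^2\,\partial_v\big[(1-v)\partial_v\phi\big]
=\Big[\frac{s^2v^{2z/D}}{1-v}+k^2v^{2/D}+M^2\Big]\phi .
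\end{equation}
The normalizable solution is $u\simeq v^a$ as $v\to0$, with
$a=\frac12+(\frac14+M^2/D^2)^{1/2}$. We assume that either $k=0$ and
$z\ge d-1$, or $k$ is arbitrary and $z\ge d+1$.

Quasinormal values again have $\re s>0$. Nonzero imaginary $s$ is
excluded as before. If $\re s<0$, integration by parts shows that
$s^2$, and hence $s$, is real. For real $s\le0$, Sturm comparison gives
$u\ge v^a\,{}_2F_1(a,a;2a;v)$, the solution for $s=k=0$. The latter
diverges at $v=1$, whereas a mode with $s\le0$ would be bounded there.

The singularity $v=\infty$ is now at finite tortoise distance. Equation
(\ref{brane}) has the form $\partial_v[(v-1)\partial_v\phi]=R\phi$,
with $R=O(|v|^{-1-\epsilon})$ for some $\epsilon>0$. We define $\chi$
by
\[
\chi(v)=1+\int_v^\infty\ln\frac{v'-1}{v-1}\,R(v')\chi(v')\,dv' .
\]
It is entire in $s^2$ and real for real $s^2$ and $v>1$. It satisfies
$\chi\to1$ and $v\partial_v\chi\to0$ at infinity for $|\arg v|\le\pi$.
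The argument for Eq.~(\ref{growth}) applies at both ends: iteration
controls the solution within tortoise distance $1/|s|$ of the endpoint,
and the potential has at most an inverse square singularity there. So
$E_\pm=W[\chi,u_\pm]$ are entire functions of $\zeta=s^2$ of order at
most $1/2$. They satisfy Eq.~(\ref{quant}) at quasinormal values, and
$E_-(\zeta)=\overline{E_+(\bar\zeta)}$.

The function $u_+$ is continued through the lower half of the $v$
plane. Suppose that $E_+(\zeta)=0$, and restrict $\phi=u_+\propto\chi$
to $v=te^{-i\pi}$. Multiply Eq.~(\ref{brane}) by $\bar\phi/t^2$ and
integrate over $t>0$. The boundary terms vanish, and we get
\begin{equation}
N_0+k^2e^{-2\pi i/D}N_1+\zeta e^{-2\pi iz/D}N_2=0,
\end{equation}
where
\[
N_0=\int_0^\infty\Big[D^2(1+t)|\partial_t\phi|^2
+\frac{M^2|\phi|^2}{t^2}\Big]dt,\quad
N_1=\int_0^\infty t^{2/D-2}|\phi|^2dt,\quad
N_2=\int_0^\infty\frac{t^{2z/D-2}|\phi|^2}{1+t}dt,
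\]
and the term with $N_1$ is absent if $k=0$. Hardy's inequality gives
$N_0\ge0$. Therefore
\begin{equation}
N_2\,\im\zeta=-N_0\sin\frac{2\pi z}{D}
-k^2N_1\sin\frac{2\pi(z-1)}{D}\ge0,
\end{equation}
because $z\ge d-1$ means $1\le2z/D<2$, and $z\ge d+1$ means
$1\le2(z-1)/D<2$.

So all zeros $\zeta_j$ of $E_+$ have $\im\zeta_j\ge0$. For $\im\zeta<0$
we have $|\bar\zeta-\zeta_j|\le|\zeta-\zeta_j|$, and the Hadamard
product gives $|E_-(\zeta)|\le|E_+(\zeta)|\ne0$. Thus (\ref{Theta})
holds inside $Q$, and all quasinormal values are real.

Conversely, let $M=0$ and $1<z<d+1$. Sections III\,A, III\,B and V\,A
apply with $F=r^{z+1}(1-r^{-D})$, $\psi=r^{(d-1)/2}\phi$, $L=k^2$ and
$U=r^{2z-2}(1-r^{-D})$. On the ray $r=te^{i\pi/D}$,
\[
U=e^{2\pi i(z-1)/D}\big(t^{2z-2}+t^{z-d-1}\big).
\]
The phase lies in $(0,\pi)$. The bracket has a minimum, which is a zero
of $U'$. This zero is joined to the exterior axis by the ray and a
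large arc, on both of which $U\in\Pi$, so the criterion of Sec.~V\,A
applies. We have proved the following result.

{\it For every $M^2>-D^2/4$, all modes are purely damped at $k=0$ if
$z\ge d-1$, and at every $k$ if $z\ge d+1$. If $1<z<d+1$, the massless
field has oscillating modes at all sufficiently large $k$.}

At $k=0$ the proof needs only that $d-1$ is a positive real number. It
therefore also covers the homogeneous modes of those anisotropic branes
of Ref.~\cite{Amano} whose blackening factor is proportional to
$1-(r_H/r)^D$, with $d-1$ replaced by the sum of the spatial exponents.

\section{Summary and discussion}

We have determined the couplings in $1/3\le\lambda\le1/2$ for which a
massless scalar field has no oscillating mode on any spherical
Ho\v{r}ava-Lifshitz black hole with detailed balance. They form the set
\begin{equation}
[\,1/3,\ 9/25\,]\ \cup\ \{1/2\}.
\end{equation}
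This proves the behavior seen numerically at $\lambda=1/3$ in
Ref.~\cite{DCJ1}, for all overtones, radii and angular numbers. It also
shows that the solvable case of Ref.~\cite{DCJ2} is an isolated point
of this set. For $9/25<\lambda<1/2$ a complex photon sphere makes small
black holes ring, while those with $r_H^2\ge1/3$ remain purely damped,
and no smaller constant works for all these couplings. For Lifshitz
branes we have proved the overdamping found numerically in
Ref.~\cite{SV}, and have identified $z=d+1$ as the threshold for its
persistence at all momenta.

As in Ref.~\cite{DCJ2}, our statements concern the quasinormal spectrum
of a test field obeying the Klein-Gordon equation. We have not found
the exact set of radii with oscillating modes at a fixed coupling
between $9/25$ and $1/2$, where (\ref{mstar}) is only a sufficient
condition for their absence. For $\lambda>1/2$ an inner horizon lies
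between the event horizon and the singularity. Apart from the
oscillating modes given by Eq.~(\ref{split}), that range is not settled
here.

\begin{thebibliography}{99}

\bibitem{horava} P. Ho\v{r}ava, Phys. Rev. D {\bf 79}, 084008 (2009).

\bibitem{LMP} H. L\"u, J. Mei and C. N. Pope, Phys. Rev. Lett.
{\bf 103}, 091301 (2009).

\bibitem{DCJ1} C. Ding, S. Chen and J. Jing, arXiv:0909.2490.

\bibitem{DCJ2} C. Ding, S. Chen and J. Jing, arXiv:1004.4440.

\bibitem{Giacomini} A. Giacomini, G. Giribet, M. Leston, J. Oliva and
S. Ray, Phys. Rev. D {\bf 85}, 124001 (2012).

\bibitem{Myung} Y. S. Myung and T. Moon, Phys. Rev. D {\bf 86}, 024006
(2012).

\bibitem{Abdalla} E. Abdalla, O. P. F. Piedra, F. S. Nu\~nez and
J. de Oliveira, Phys. Rev. D {\bf 88}, 064035 (2013).

\bibitem{SV} W. Sybesma and S. Vandoren, JHEP {\bf 05}, 021 (2015),
arXiv:1503.07457.

\bibitem{Gursoy} U. G\"ursoy, A. Jansen, W. Sybesma and S. Vandoren,
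arXiv:1602.01375.

\bibitem{Keranen} V. Ker\"anen, W. Sybesma, P. Szepietowski and
L. Thorlacius, arXiv:1611.09371.

\bibitem{Amano} M. A. G. Amano, arXiv:2611.20673.

\bibitem{Fioravanti} D. Fioravanti and D. Gregori, arXiv:2112.11434.

\bibitem{Zhao} H. Zhao and R.-D. Zhu, arXiv:2405.03564.

\bibitem{Jia} H. F. Jia and M. Rangamani, arXiv:2408.05208;
arXiv:2604.10803.

\bibitem{Motl} L. Motl and A. Neitzke, Adv. Theor. Math. Phys. {\bf 7},
307 (2003).

\bibitem{FL} G. Festuccia and H. Liu, JHEP {\bf 04}, 044 (2006);
arXiv:0811.1033.

\bibitem{DDT} P. Dorey, C. Dunning and R. Tateo, J. Phys. A {\bf 34},
5679 (2001).

\bibitem{Levin} B. Ya. Levin, {\it Distribution of Zeros of Entire
Functions} (American Mathematical Society, Providence, 1980).

\bibitem{HH} G. T. Horowitz and V. E. Hubeny, Phys. Rev. D {\bf 62},
024027 (2000).

\bibitem{DIKZ} M. Dodelson, C. Iossa, R. Karlsson and A. Zhiboedov,
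JHEP {\bf 01}, 036 (2024), arXiv:2304.12339.

\bibitem{Olver} F. W. J. Olver, {\it Asymptotics and Special Functions}
(Academic Press, New York, 1974).

\end{thebibliography}

\end{document}
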